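# Long-Range Ising Order in the Groundstates of Frustrated Bose-Hubbard Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square-lattice Bose-Hubbard model in a flux $\pm\alpha$ that alternates along one axis. Mean-field theory and exact diagonalization of a few tens of sites indicate that its groundstate is a condensate with a broken discrete symmetry. We prove that the discrete symmetry is broken in the thermodynamic limit, at any filling and for all sufficiently weak repulsion. At full frustration, $\alpha=1/2$, the order is a checkerboard of currents. For $0.288<\alpha<0.361$ it is an imbalance between even and odd columns, rather than the density wave first proposed. The groundstate belongs to a quasi-degenerate pair. As the repulsion is reduced, superpositions of this pair have the density matrix of a nearly pure condensate out to any prescribed number of healing lengths. The proof needs no spectral gap, no reflection positivity and no positivity of the wavefunction. Phase coherence at unbounded distances is not proved.

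## I. Introduction

A gauge field can give lattice bosons several equivalent ways to condense. The best-known example is the square lattice with half a flux quantum per plaquette, where the currents can circulate in either of two checkerboard patterns [1]. The condensate then carries an Ising variable as well as a phase.

Möller and Cooper [2] studied the staggered fluxes that arise in optical schemes [3]. They combined mean-field theory with a method for extracting symmetry-broken condensates from exact diagonalization, and found evidence that the groundstate is condensed and breaks translational symmetry. The current pattern at $\alpha=1/2$ also appears in mean-field and spin-wave studies [4]. Later numerical work explored such chiral order in ladders and related lattices [5]. At other fluxes, mean-field theory was found to allow plane-wave as well as stripe condensates [6], the former being the analogue of the biased phase of flux ladders [7].

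These approaches do not decide what happens in an infinite system at fixed $U>0$. The zero-point energy grows with the area, whereas a domain wall costs only its length, so accurate energy densities cannot exclude walls. We know of no proof of symmetry breaking for this model, and the usual methods do not apply. Reflection positivity [8] is not available in the presence of the flux. Quantum Pirogov-Sinai theory [9] needs a gapped classical reference. The recent proofs of condensation in the dilute gas [10] concern bosons without gauge fields. The closest work is the quantum Peierls argument of Yin and Lucas [11], which treats gapless magnets near a commuting Hamiltonian and leaves superfluids as an open direction.

In this paper we prove Ising long-range order for the Hamiltonian of Ref. [2], at fixed particle number and weak coupling. The main step is a construction that removes domain walls from an arbitrary many-body state. We measure the slow modes near a wall, cut the state apart, reverse the order in some of the pieces and join them again. The cost is small compared with the wall energy, whatever the phases on the two sides. We also use several established ideas: coherent states for condensate modes [12], De Giorgi's averaging over the position of a cut, exponential weights of Agmon type [11,13], and the low-lying states of Horsch and von der Linden [14].

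## II. Model

We consider $N=\lfloor nL^2\rfloor$ bosons on an $L\times L$ torus with sites $i=(x,y)$ and Hamiltonian

$$
H=-J\sum_i\left[a_i^\dagger a_{i+\hat x}+e^{i(-1)^x\pi\alpha}a_i^\dagger a_{i+\hat y}+{\rm h.c.}\right]+\frac U2\sum_i n_i(n_i-1). \tag{1}
$$

Here $J,U>0$, and the flux per plaquette is $\pm\alpha$, alternating with $x$. For $\alpha=1/2$ this is the fully frustrated model. The healing length is $\xi=\sqrt{J/Un}$. For operators, ${\rm Re}\,X=(X+X^\dagger)/2$ and ${\rm Im}\,X=(X-X^\dagger)/2i$.

## III. Staggered Fluxes

### A. Single Particle Spectrum

The Bloch matrix of the hopping term is

$$
-2J\begin{pmatrix}\cos(k_y+\pi\alpha)&\cos k_x\\ \cos k_x&\cos(k_y-\pi\alpha)\end{pmatrix}. \tag{2}
$$

Put $d^2=\sin^4\pi\alpha+\sin^2\pi\alpha-1$ and $r=\sqrt{1+d^2}$. For $\alpha_c<\alpha\le1/2$, where $\alpha_c\simeq0.288$ is the zero of $d$, there are two minima [2]. They lie at $(0,\pm k)$, with $\cos k=r\cos\pi\alpha/\sin^2\pi\alpha$. Their energy is $Jt_0=-2Jr/\sin^2\pi\alpha$, and their wavefunctions are

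$$
b_\pm(x,y)=e^{\pm iky}\sqrt{1\mp(-1)^xd/r}.
$$

We require $kL\in2\pi\mathbb Z$. For $\alpha=1/2$ this holds whenever $4$ divides $L$. In general the admissible fluxes are spaced by $O(1/L)$, and our bounds are locally uniform in $\alpha$.

We need a local form of the kinetic energy. Write the hopping term, in units of $J$ and measured from $t_0$, as a sum over pairs of adjacent columns, sharing the vertical and on-site terms equally. Up to the order of its columns, each such ladder has half the Bloch matrix (2) at $k_x=0$, shifted so that its minimum is zero.

The matrix Fejér-Riesz theorem [15] states that a non-negative $2\times2$ trigonometric polynomial of degree one equals $D^\dagger D$, with $D=D_0+D_1e^{ik_y}$ a $2\times2$ matrix. The kinetic energy is therefore $\sum_pT_p(\psi)$, with a non-negative form $T_p$ on each plaquette. This form has rank two, because $D$ is invertible for $k_y\ne\pm k$. Its kernel consists of the restrictions of $\mathcal U={\rm span}(b_+,b_-)$.

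Let $A$ be a square of side $l\ge2$, or two adjacent such squares. Let $P_A$ be the orthogonal projection onto the restrictions of $\mathcal U$ to $A$. Then

$$
\sum_{i\in A}|\psi_i-(P_A\psi)_i|^2\le Cl^2\sum_{p\subset A}T_p(\psi). \tag{3}
$$

To see this, take the best fit to $\psi$ from $\mathcal U$ on each plaquette. The functions $b_\pm$ are independent on every bond, with determinant of modulus $2d/r$ or $2\sin k/r$. The coefficients of the fits on adjacent plaquettes thus differ by at most $C(T_p+T_{p'})^{1/2}$. The discrete Poincaré inequality now gives (3).

We also note that, for any function $\zeta$,

$$
T_p(\zeta\psi)\le C\max_p|\zeta|^2\,T_p(\psi)+C({\rm osc}_p\zeta)^2\sum_{i\in p}|\psi_i|^2. \tag{4}
$$

Both inequalities compare Hermitian forms, so they also hold for normally ordered operators.

### B. Gross-Pitaevskii Theory

The density of $\varphi=c_+b_++c_-b_-$ is

$$
|\varphi|^2=|c|^2-(-1)^x\frac dr\left(|c_+|^2-|c_-|^2\right)+\frac2r{\rm Re}\left(\bar c_+c_-e^{-2iky}\right).
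$$

In each of the two cases below we choose a basis $u_\pm$ of $\mathcal U$ and write $\varphi=z\cdot u=z_+u_++z_-u_-$. Squaring the density then gives the lattice average

$$
{\rm avg}\left(|\varphi|^4-2g|\varphi|^2+g\right)=W(z)\equiv g(|z|^2-1)^2+g'|z_+z_-|^2 . \tag{5}
$$

#### 1. The case $\alpha=1/2$

Take $u_\pm=(b_+\pm ib_-)/\sqrt2$. Then $g=1$ and $g'=2$. These are the two staggered-current states. They are exchanged by the symmetry $\Theta\psi(x,y)=-i\psi(x,y+1)$. The order parameter is the staggered current

$$
O=-\frac{2\sqrt2}{N}\sum_{i:\,x\ {\rm even}}(-1)^y\,{\rm Im}\,a_i^\dagger a_{i+\hat x}.
$$

#### 2. The case $\alpha_c<\alpha<\alpha_*$

For $\alpha<1/2$ take $u_\pm=b_\pm$. Then $g=1+d^2/r^2$ and $g'=(2-4d^2)/r^2$. We have $g'>0$ for $\alpha<\alpha_*$, where $\sin^2\pi\alpha_*=(\sqrt7-1)/2$, so that $\alpha_*\simeq0.3617$. In this range a single plane wave is preferred [6,7]. The density wave of Ref. [2] requires $\alpha>\alpha_*$.

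The two states are exchanged by the antiunitary symmetry $\Theta\psi(x,y)=\overline{\psi(x+1,y)}$. The order parameter is

$$
O=-\frac r{dN}\sum_i(-1)^xn_i .
$$

In both cases $O$ equals $|z_+|^2-|z_-|^2$ on the classical field $\sqrt n\,z\cdot u$, up to the rounding of $N$. The zero set $\mathcal M$ of $W$ consists of the two circles $e^{i\theta}\mathbf e_\pm$, where $\mathbf e_\pm$ are the unit vectors of $\mathbb C^2$. Moreover $W\ge c\,{\rm dist}(z,\mathcal M)^2$, and the reverse bound holds for bounded $z$.

Polynomials of degree at most four in $u_\pm,\bar u_\pm$ contain only finitely many wavevectors. For the gauge-invariant polynomials used below, the average over any square of side $l$ therefore equals the lattice average up to $O(1/l)$. We call this the *averaging property*.

### C. The Quantum Groundstate

**Theorem.** *Fix $n>0$ and $0<\eta<1$. Let $\alpha=1/2$, or let $\alpha$ lie in a closed interval $I\subset(\alpha_c,\alpha_*)$. There is $u_0>0$, depending only on $n,\eta,I$, with the following property. For each $0<U/J<u_0$ there is an integer $L_0$ such that, for every multiple $L$ of $L_0$ with $kL\in2\pi\mathbb Z$:*

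*(a) Every $N$-particle groundstate of (1) has $\langle O^2\rangle\ge1-\eta$.*

*(b) There are a groundstate $\Psi$ and an orthogonal $N$-particle state $\Psi'$, of mean excitation energy at most $CJ/N$, such that $\Psi_\pm=(\Psi\pm\Psi')/\sqrt2$ have $\pm\langle O\rangle\ge1-\eta$. In these states, for every lattice vector $\mathbf r$ with $|\mathbf r|\le\xi/\eta$,*

$$
\frac1{L^2}\sum_i\left|\langle a_i^\dagger a_{i+\mathbf r}\rangle-n\,\bar u_\pm(i)\,u_\pm(i+\mathbf r)\right|\le\eta n. \tag{6}
$$

The threshold $u_0$ does not depend on $L$. The thermodynamic limit is thus taken at fixed $n$ and fixed $U/J$.

## IV. Analytical Methods

Below, $c$ and $C$ are positive constants that depend only on $n$ and $I$. The symbol $\delta$ denotes a quantity that tends to zero with $U/J$, uniformly in $L$ and in the state, when the auxiliary parameters are held fixed. All three may change from line to line. All states that occur have finite moments of the particle number.

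### A. Cells and Their Measurement

Let $\ell$ be the largest even integer with $\kappa\equiv Un\ell^4/2J\le\kappa_0$. The constant $\kappa_0$ is fixed in Lemma 1. As $U\to0$ we have $\ell\to\infty$ and $\kappa\to\kappa_0$.

Tile the torus with $N_c$ square *cells* $Q$ of side $s=\ell^2$, which is comparable to $\xi$. Put $M=ns^2$ and $\psi_i=a_i/\sqrt n$. Up to a constant and a multiple of $\hat N$, the operator $H/Jn$ is

$$
\mathcal H=\sum_Qh_Q,\qquad h_Q=t_Q+\kappa\,{\rm avg}_Q\,v(\psi),\qquad v(\psi)=\psi^{\dagger2}\psi^2-2g\psi^\dagger\psi+g .
$$

Here $t_Q$ is the sum of $T_p$ over plaquettes with lower left corner in $Q$. Each $h_Q$ has zero expectation in the coherent states $\psi=u_\pm$.

Let $\nu_Q={\rm avg}_Q\psi^\dagger\psi$ and $V_Q={\rm avg}_Q\psi^{\dagger2}\psi^2$. The Cauchy-Schwarz inequality gives $V_Q\ge\nu_Q^2-\nu_Q/n$, and hence

$$
t_Q+V_Q+\nu_Q^2\le C(h_Q+C). \tag{7}
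$$

We write $\|f\|_Q^2={\rm avg}_Q\langle f_i^\dagger f_i\rangle$. For a c-number $\varphi$ and $\psi=\varphi+\Delta$ we have the identity

$$
v(\psi)=(\psi^2-\varphi^2)^\dagger(\psi^2-\varphi^2)+v(\varphi)+4(|\varphi|^2-g){\rm Re}\,\bar\varphi\Delta+2{\rm Re}\,\bar\varphi^2\Delta^2-2g\Delta^\dagger\Delta. \tag{8}
$$

For operators $f_1,f_2$ that are affine in the annihilators,

$$
|\langle f_1f_2\rangle|^2\le\left(\langle f_1^\dagger f_1\rangle+[f_1,f_1^\dagger]\right)\langle f_2^\dagger f_2\rangle. \tag{9}
$$

To *measure* $Q$ will mean to project the two modes in the range of $P_Q$ onto coherent states. We label the outcome by $z_Q\in\mathbb C^2$, so that afterwards $P_Q\psi$ acts on the state as the c-number $z_Q\cdot u$. This remains true when other cells are measured. We write $\mathbb E$ for averages over outcomes.

On average, the measurement displaces $\psi$ by a circular Gaussian field carrying one quantum in each of the two modes. Its variance is at most $C/M$ per site. Its kinetic energy comes from the $O(s)$ boundary plaquettes and is at most $C/s$. Inserting it into $v$ gives, on average:

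- $\langle\nu_Q\rangle$ rises by $2/M$, and the other $\nu_{Q'}$ are unchanged;
- no $\langle t_{Q'}\rangle$ falls, and only $\langle h_Q\rangle$ among the $\langle h_{Q'}\rangle$ can fall, by at most $C/s$;
- each $\langle h_{Q'}\rangle$, and also $\langle\mathcal H\rangle$, rises by at most $C(1+\langle\nu_Q\rangle)/s$.

Define $e_Q=h_Q+1/\ell$. For adjacent cells define

$$
G_{QQ'}=|z_Q-z_{Q'}|^2+W(z_Q)+W(z_{Q'}).
$$

**Lemma 1.** *For a suitable $\kappa_0$ and small $U$, we have $e_Q\ge ct_Q+1/2\ell$. Furthermore:*

*(i) If $Q$ has been measured, then $W(z_Q)+\|\psi-z_Q\cdot u\|_Q^2\le C\langle e_Q\rangle$. If $Q'$ has been measured too, then $G_{QQ'}\le C\langle e_Q+e_{Q'}\rangle$.*

*(ii) In any state, measuring $Q$ and $Q'$ gives $\mathbb E\,G_{QQ'}\le C\langle e_Q+e_{Q'}\rangle$, with the right side evaluated beforehand.*

*Proof.* Suppose that $Q$ has been measured, with outcome $z$. Put $\varphi=z\cdot u$, $t=\langle t_Q\rangle$ and $\beta=(1-P_Q)\psi$. By (3), $\|\beta\|_Q^2\le Ct$.

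If $|z|$ exceeds a large constant, then $\langle\nu_Q\rangle\ge|z|^2/2$. The bound $V_Q\ge\nu_Q^2-\nu_Q/n$ then gives ${\rm avg}_Q\langle v\rangle\ge cW(z)$.

Otherwise we use (8) with $\Delta=\beta$ and drop its first term. The second term averages to $W(z)+O(1/s)$, and ${\rm avg}_Q\bar\varphi\beta=0$. To bound the rest, divide $Q$ into squares of side $\ell$, and let $P'$ be the sum of their projections. Put $\beta'=P'\beta$ and $\beta''=\beta-\beta'$. By (3),

$$
\|\beta'\|_Q^2\le Ct,\qquad\|\beta''\|_Q^2\le Ct/\ell^2 .
$$

By the averaging property, $P'(|\varphi|^2\varphi)$ differs by $O(1/\ell)$ from one element of $\mathcal U$, the same on all the small squares. That element is orthogonal to $\beta$, so

$$
\left|{\rm avg}_Q|\varphi|^2\bar\varphi\langle\beta\rangle\right|\le C\sqrt t/\ell .
$$

For the pairing term, write $\beta^2=\beta'^2+(\beta+\beta')\beta''$. We have $[\beta_i',\beta_i'^\dagger]\le C/\ell^2$, while the commutator for $\beta+\beta'$ is at most $C$. So (9) gives

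$$
{\rm avg}_Q|\langle\beta^2\rangle|\le Ct+C\sqrt t/\ell .
$$

In both ranges of $|z|$ we have shown that ${\rm avg}_Q\langle v\rangle\ge cW(z)-C_1t-C/\ell^2$, with $C_1$ independent of $\kappa$. Choosing $\kappa_0=1/2C_1$ yields

$$
\langle h_Q\rangle\ge c\left(t+W(z)\right)-C/\ell^2 . \tag{10}
$$

This proves the first part of (i). Applying (3) to $Q\cup Q'$ gives $|z_Q-z_{Q'}|^2\le C\langle t_Q+t_{Q'}\rangle$, and hence the second part.

For a general state, measure and then average (10). The listed effects of the measurement, together with (7), give $h_Q\ge ct_Q-C/\ell^2$. This is the stated bound on $e_Q$. Averaging (i) in the same way gives (ii). ∎

### B. Fixed Particle Number

Our construction will change the particle number, so we first show that little energy can be gained in this way. Let $E(N')$ be the lowest eigenvalue of $\mathcal H$ with $N'$ particles, and let $E=E(N)$.

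**Lemma 2.** *There is $\delta_1$, tending to zero with $U$, such that on Fock space*

$$
\mathcal H'\equiv\mathcal H+\delta_1|\hat N-N|/M\ \ge\ E .
$$

*Moreover $E\le\delta$.*

*Proof.* Put $X=N'/MN_c$. Placing all particles in $u_+$ and using Lemma 1 gives

$$
-N_c/\ell\le E(N')\le\kappa gN_c(X-1)^2 .
$$

This bounds $E$. It also proves the claim in the sectors with $|X-1|\ge\ell^{-1/2}$. For the remaining sectors it suffices to show that $E(N'\pm1)\le E(N')+\delta/M$. A groundstate $\Phi$ of such a sector has $\sum_Q\langle e_Q\rangle\le\delta N_c$.

To remove a particle, use the trial states $a_i\Phi$:

$$
\sum_i\langle a_i^\dagger(\mathcal H-E(N'))a_i\rangle=\sum_Q\langle t_Q\rangle-2E(N')-2\kappa g(X-1)N_c\le\delta N_c .
$$

Dividing by $N'$ gives the required bound.

To add a particle, choose on each cell a function $0\le\zeta\le1$ of slope at most $C/s$. It should vanish near the edge of the cell and equal one on the central square of side $s/2$. Let $P$ project onto the functions $\zeta u_\pm$ of all cells, and let $A_j$ be the annihilators of an orthonormal basis of its range.

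Let $f(\tau)$ be the normally ordered expectation of $\mathcal H$ with $\psi$ replaced by $(1+\tau P)\psi$. By (4) and (7),

$$
\sum_j\langle A_j(\mathcal H-E(N'))A_j^\dagger\rangle=\tfrac12f'(0)+\sum_j\langle[A_j,[\mathcal H,A_j^\dagger]]\rangle\le\tfrac12f'(0)+CN_c/M .
$$

For $-1\le\tau\le0$, $f(\tau)$ is the energy of an attenuated state, so $f(\tau)\ge-N_c/\ell$. Also $f(\tau)\le CN_c$, by (4), (7) and the bound $(P\psi)_i^\dagger(P\psi)_i\le C\nu_Q$. Since $f$ is a quartic polynomial, it follows that $|f''|\le CN_c$ on this interval. As $f(0)\le\delta N_c$, Taylor's formula gives $f'(0)\le\delta N_c$.

Finally, $P$ is bounded below on the range of $P_Q$. So (3) gives $\nu_Q\le C\,{\rm avg}_Q(P\psi)^\dagger P\psi+Ct_Q$, and therefore $\sum_j\langle A_jA_j^\dagger\rangle\ge cMN_c$. Dividing completes the proof. ∎

### C. Removing Domain Walls

Group the cells into *boxes* of $R\times R$ cells, where $R=w^4$ and $w$ is a large even integer. Take $L$ to be a multiple of $L_0=4Rs$. Two boxes *touch* if they share an edge or a corner, and connectedness refers to touching unless stated otherwise. For a set $K$ of boxes, $|K|$ is their number and $e_K=\sum_{Q\subset K}e_Q$.

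**Proposition 3.** *Let $\omega>0$. For every sufficiently large $R$, and then for sufficiently small $U$, every $N$-particle state $\Phi$ and every nonempty connected set $\Gamma$ of boxes satisfy*

$$
\tfrac12\langle e_\Gamma\rangle_\Phi\le\langle\mathcal H\rangle_\Phi-E+\omega R|\Gamma| . \tag{11}
$$

A wall crossing a box costs an energy of order $R$. The error in (11) is an arbitrarily small fraction of this, and it does not involve the area of the system.

*Proof.* Fix a small $\varepsilon>0$.

**Step 1: enclosing the excess energy.** Start with $K=\Gamma$. The *collar* consists of the boxes outside $K$ that touch $K$, and $K^+$ is $K$ together with its collar. Measure every cell of $K^+$ that has not yet been measured. If some collar box $B$ has $\langle e_B\rangle>\varepsilon R$ in the current conditional state, add it to $K$ and repeat. Stop when there is no such box.

There is one further rule. The first time that $|K|\ge L/Rs-2$, we also add one complete row and one complete column of boxes through $K$.

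Let $m$ be the number of boxes added by the energy test, and let $\langle\cdot\rangle_{\rm f}$ be the final conditional state. Then $K$ is connected, $|K|\le5(|\Gamma|+m)$, and every collar box has $\langle e_B\rangle_{\rm f}\le\varepsilon R$.

The number of measurements is bounded, and each choice depends only on earlier outcomes. Once a box $B$ has joined $K$, the mean of $\langle e_B\rangle$ can fall only when one of its own cells is measured. Therefore

$$
\mathbb E\langle e_K\rangle_{\rm f}\ge\langle e_\Gamma\rangle_\Phi+\varepsilon R\,\mathbb Em-\delta\,\mathbb E|K| . \tag{12}
$$

Measuring $Q$ leaves the distribution of the number of particles outside $Q$ unchanged on average. It thus raises $\langle\mathcal H'\rangle$ by at most $\delta(1+\langle\nu_Q\rangle)$. Since $\langle\nu_Q\rangle$ never falls on average, we may replace it by its final value. Using (7) and the bound on the collar, we get

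$$
\mathbb E\langle\mathcal H'\rangle_{\rm f}\le\langle\mathcal H\rangle_\Phi+\delta\,\mathbb E\left(\langle e_K\rangle_{\rm f}+|K|\right). \tag{13}
$$

**Step 2: signs and phases in the collar.** Fix the outcomes. For a collar cell, let $p_Q=e^{i\theta_Q}\mathbf e_{\sigma_Q}$ be a point of $\mathcal M$ nearest to $z_Q$. Lemma 1 gives

$$
|z_Q-p_Q|^2\le C\langle e_Q\rangle_{\rm f},\qquad|p_Q-p_{Q'}|^2\le C\langle e_Q+e_{Q'}\rangle_{\rm f} \tag{14}
$$

for adjacent collar cells. A change of sign has $|p_Q-p_{Q'}|^2=2$. So the union of two collar boxes sharing an edge contains at most $C\varepsilon R$ sign changes. By the isoperimetric inequality in a rectangle, at most $C\varepsilon^2R^2$ of its cells have the minority sign. For small $\varepsilon$, the two boxes therefore have the same majority sign.

Let $\Omega_j$ be the edge-connected components of the complement of $K$. We use the following fact [16]. If a finite set in $\mathbb Z^2$ is connected through edges or corners, then in each edge-connected component of its complement, the elements touching the set are edge-connected.

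This applies on the torus because of the extra rule in Step 1. Either $K^+$ lies in a planar square, or the added row and column cut the torus into one. Hence all collar boxes of $\Omega_j$ share one majority sign $\sigma^j$. In total, at most $C\varepsilon^2R^2|K|$ collar cells disagree with it.

Next choose the branch $\theta_Q\in(\vartheta,\vartheta+2\pi]$, with $\vartheta\in[0,2\pi)$. The average over $\vartheta$ of $|\theta_Q-\theta_{Q'}|^2$ is at most $C|p_Q-p_{Q'}|$. There are at most $CR^2|K|$ adjacent pairs in the collar. By (14) and Cauchy-Schwarz, some $\vartheta$ gives

$$
\sum_{Q\sim Q'}\left(|\theta_Q-\theta_{Q'}|^2+\mathbf 1_{\sigma_Q\ne\sigma_{Q'}}\right)\le CR^{3/2}|K| . \tag{15}
$$

**Step 3: cutting.** Let $D_Q$ be the distance from $Q$ to $K$ in the maximum norm, counted in cells. Choose an integer $\tau\in[R/4,R/2]$. For collar cells of $\Omega_j$ put

$$
q_Q=\begin{cases}\mathbf e_{\sigma^j},&D_Q\le\tau,\\[2pt] \exp\!\big(i\theta_Q\min\{1,(D_Q-\tau)/w\}\big)\,\mathbf e_{\sigma_Q},&D_Q>\tau .\end{cases}
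$$

Interpolate $q$ bilinearly between cell centres, and put $\varphi_i=q(i)\cdot u(i)$.

Let $\chi$ have slope at most $C/s$. It equals zero on cells with $D_Q\le\tau+w+3$ and one on cells with $D_Q\ge\tau+w+5$. Attenuating and displacing each site of $\Omega_j$ makes the substitution

$$
\psi\mapsto\psi'=\varphi+\chi(\psi-\varphi)
$$

in all normally ordered expectations. Discard everything outside $\Omega_j$ and put the coherent state $u_{\sigma^j}$ there. This defines a state $\rho_j$ on the whole torus. We estimate its energy in three regions, averaging over $\tau$.

*Classical cells*, with $D_Q\le\tau+w+2$. Freeze $q$ on squares of side $\ell$. Then (4), (5) and the averaging property give

$$
t_Q(\varphi)+|{\rm avg}_Q\,v(\varphi)|\le\delta+C\sum|q_{Q'}-q_{Q''}|^2, \tag{16}
$$

where the sum is over adjacent cells within distance two of $Q$. The energy is exactly zero where $\varphi=u_{\sigma^j}$.

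Each difference in (16) is bounded by a constant times the summand of (15) plus $w^{-2}$. There is an additional $O(1)$ for each minority cell with $D_Q=\tau+1$. A given cell is near the layer $\tau\le D_Q\le\tau+w$ for a fraction $O(w/R)$ of the values of $\tau$. It has $D_Q=\tau+1$ for a fraction $O(1/R)$. The mean total cost is therefore at most

$$
C\left[\frac wR\left(R^{3/2}+\frac{R^2}{w^2}\right)+\varepsilon^2R\right]|K|+\delta|K|\le C(R^{3/4}+\varepsilon^2R)|K| .
$$

*Transition cells*, with $\tau+w+3\le D_Q\le\tau+w+5$. Here $q=p$. Let $X_Q$ be $\delta$ plus the sum of $\langle e_{Q'}\rangle_{\rm f}$ over cells within distance three of $Q$. Put $\Delta=\psi-\varphi$.

By Lemma 1 and (14), $\|\Delta\|^2\le CX_Q$ on $Q$ and its neighbours. By (4) and (16), the new kinetic energy is at most $CX_Q$. By (9), the last three terms of (8) are bounded by $C(X_Q+\sqrt{X_Q})$, whether they are evaluated on $\Delta$ or on $\chi\Delta$.

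Applying (8) to $\psi$ now shows that $\|\psi^2-\varphi^2\|_Q^2\le C(X_Q+\sqrt{X_Q})$. We also have

$$
\psi'^2-\varphi^2=\chi^2(\psi^2-\varphi^2)+2\chi(1-\chi)\varphi\Delta .
$$

Applying (8) to $\psi'$ therefore bounds the new energy by $C(X_Q+\sqrt{X_Q})$. A cell is transitional for a fraction $O(1/R)$ of the values of $\tau$, and $\sum X_Q\le CR|K|$. By Cauchy-Schwarz, the mean total cost is at most $CR^{1/2}|K|$.

*All deeper cells* keep their energy.

The old energy of each altered cell was at least $-1/\ell$. Hence some value of $\tau$ gives

$$
\sum_j\langle\mathcal H\rangle_{\rho_j}\le\langle\mathcal H\rangle_{\rm f}-\langle e_K\rangle_{\rm f}+C(R^{3/4}+\varepsilon^2R)|K| . \tag{17}
$$

**Step 4: joining.** Let $N_j$ count the particles in those cells of $\Omega_j$ with $D_Q>3R/4$. Step 3 does not act on these cells. Before separating the components, measure each $N_j$ with Gaussian noise of standard deviation $M$, obtaining $m_j$.

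On average, this only multiplies the hopping terms across the boundary of each counted region by $e^{-1/8M^2}$. These boundaries lie inside the collar, so (17) changes by at most $\delta|K|$.

Given the $m_j$, apply $\Theta$ to every $\rho_j$ with $\sigma^j=-$. This preserves its energy and moves its non-classical part by one site. Every $\rho_j$ now equals the coherent state $u_+$ outside a subset of $\Omega_j$, and these subsets are well separated.

Let $\rho$ be the product of the marginals on these subsets, with $u_+$ on all other sites. Each term of $\mathcal H$ meets at most one subset, and $u_+$ has zero energy. Therefore

$$
\langle\mathcal H\rangle_\rho=\sum_j\langle\mathcal H\rangle_{\rho_j}.
$$

Taking the product removes the correlations between the $N_j$. However, $\mathbb E|N_j-m_j|\le M$ both before and after, and there are at most $8|K|$ components. The mean number of uncounted particles is at most $CM\sum_{Q\subset K^+}(1+\langle\nu_Q\rangle_{\rm f})$, again both before and after. So the number penalty in $\mathcal H'$ rises by at most $\delta(\langle e_K\rangle_{\rm f}+|K|)$.

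By Lemma 2, $E\le\langle\mathcal H'\rangle_\rho$. Averaging over all outcomes and using (13) and (17), we find

$$
E\le\langle\mathcal H\rangle_\Phi-(1-\delta)\,\mathbb E\langle e_K\rangle_{\rm f}+C(R^{3/4}+\varepsilon^2R)\,\mathbb E|K| .
$$

Inserting (12) gives

$$
\langle\mathcal H\rangle_\Phi-E\ge\tfrac12\langle e_\Gamma\rangle_\Phi+\tfrac12\varepsilon R\,\mathbb Em-C(R^{3/4}+\varepsilon^2R)(|\Gamma|+\mathbb Em).
$$

The gain per added box is linear in $\varepsilon$, whereas the cost is quadratic. Choose $\varepsilon$ small and then $R$ large, so that $C(R^{-1/4}+\varepsilon^2)\le\min(\varepsilon/2,\omega)$. This proves (11). ∎

### D. Probability of a Long Wall

Now measure all cells of a groundstate $\Psi$, and let $\sigma_Q$ be the sign of $|z_{Q,+}|^2-|z_{Q,-}|^2$. A side shared by two cells of opposite sign is a *wall edge*.

**Lemma 4.** *For every sufficiently large $R$, and then for sufficiently small $U$, the following holds. A given circuit $\gamma$ of $m\ge R$ cell sides consists entirely of wall edges with probability at most $e^{-2m}$.*

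*Proof.* A wall edge has $G_{QQ'}\ge c$. So there is a constant $c_1>0$ such that at least one of the following 13 functions exceeds $c_1$:

$$
|z_Q-z_{Q'}|^2,\qquad\text{and}\qquad\pm(|z|^2-1),\quad\pm{\rm Re}\,\bar z_+z_-,\quad\pm{\rm Im}\,\bar z_+z_-\quad\text{for }z=z_Q,z_{Q'} .
$$

Each of these functions is at most $c_1/8+CG_{QQ'}$.

Select $m'=\lceil m/7\rceil$ edges of $\gamma$ whose pairs of cells are disjoint. Choose one of the 13 functions for each, and call their sum $Y$. In terms of the normalized coherent-state amplitudes $\mathsf a$, we have $Y=\mathsf a^\dagger B\mathsf a/M-y_0$. Here $y_0$ is a constant, and $B$ is a Hermitian matrix with $\|B\|\le C$ and one block for each pair.

Fix $\lambda>0$. Put $S=-\log(1-\lambda B/M)$, and let $\hat S$ be its second quantization. For one mode and $\mu<1$,

$$
\int\frac{d^2\mathsf a}\pi\,e^{\mu|\mathsf a|^2}|\mathsf a\rangle\langle\mathsf a|=(1-\mu)^{-\hat n-1}.
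$$

Diagonalizing $B$ therefore gives $\mathbb E_\Psi e^{\lambda Y}=e^{-\lambda y_0+{\rm tr}S}\langle e^{\hat S}\rangle_\Psi$.

Let $F=e^{\hat S/2}$ and $\Phi=F\Psi/\|F\Psi\|$. Convexity gives $\log\langle e^{\hat S}\rangle_\Psi\le\langle\hat S\rangle_\Phi$. Let $\Gamma$ consist of the boxes that contain a cell within distance two of $\gamma$. It is connected, and $|\Gamma|\le Cm/R$. Since $S=\lambda B/M+O(M^{-2})$, Lemma 1(ii) and (7) give

$$
\log\mathbb E_\Psi e^{\lambda Y}\le\lambda\,\mathbb E_\Phi Y+\delta(m+\langle e_\Gamma\rangle_\Phi)\le\lambda c_1m'/8+C\lambda\langle e_\Gamma\rangle_\Phi+\delta m . \tag{18}
$$

It remains to show that $\Phi$ has low energy. Because $F^{-1}\Phi$ is a groundstate,

$$
\langle\mathcal H\rangle_\Phi-E={\rm Re}\langle\mathcal H-F\mathcal HF^{-1}\rangle_\Phi .
$$

Conjugation by $F$ replaces $\psi$ by $e^{-S/2}\psi$ and $\psi^\dagger$ by $\psi^\dagger e^{S/2}$.

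In the kinetic term, the first order in $S$ is anti-Hermitian and drops out. The remainder is a one-body matrix of norm $O(M^{-2})$, supported on the selected cells and their neighbours. It contributes at most $O(s^2/M^2)\sum\langle\nu_Q\rangle$.

In the quartic term, each field changes by an operator $\Delta_i$ with $\Delta_i^\dagger\Delta_i\le O(M^{-2})(\nu_Q+\nu_{Q'})$. By Cauchy-Schwarz, each pair contributes at most $O(1/M)\langle V_Q+V_{Q'}+(\nu_Q+\nu_{Q'})^2\rangle$. With (7), we conclude that

$$
\langle\mathcal H\rangle_\Phi-E\le\delta(m+\langle e_\Gamma\rangle_\Phi).
$$

Proposition 3 now gives $\langle e_\Gamma\rangle_\Phi\le C\omega m$. Choose $\omega$, independently of $\lambda$, so that the right side of (18) is at most $\lambda c_1m'/2$ for small $U$. Then $\mathbb P(Y\ge c_1m')\le e^{-\lambda c_1m'/2}$.

Finally, fix $\lambda$ so that $13e^{-\lambda c_1/2}\le e^{-14}$, and sum over the $13^{m'}$ choices of $Y$. ∎

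### E. Long-Range Order and the Symmetry-Broken Condensate

We now prove the theorem. Fix $\eta'>0$, to be chosen small compared with $\eta$.

*Part (a).* Average the groundstate density matrix over translations by whole cells. This preserves $\langle O^2\rangle$ and the bound of Lemma 4. Since $E\le\delta$, every cell now has $\langle e_Q\rangle\le\delta$. By Lemma 1(ii), any given side is a wall edge with probability at most $\delta$.

The wall edges decompose into circuits. If $\sigma_Q\ne\sigma_{Q'}$ for two arbitrary cells, then some circuit either surrounds one of them or winds around the torus. There are at most $Cm^23^m$ such circuits of length $m$; for winding circuits this uses $m\ge L/s$. A circuit shorter than $R$ must lie within distance $R$ of $Q$ or $Q'$. Hence

$$
\mathbb P(\sigma_Q\ne\sigma_{Q'})\le CR^2\delta+C\sum_{m\ge R}m^2(3e^{-2})^m\le\eta',
$$

if we take $R$ large and then $U$ small. This holds at all separations and for all $L$. The mean sign $\bar\sigma=N_c^{-1}\sum_Q\sigma_Q$ therefore satisfies $\mathbb E|\bar\sigma|\ge\mathbb E\bar\sigma^2\ge1-2\eta'$.

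To pass from $\bar\sigma$ to $O$, note that $O$ is a sum of one-body terms inside single cells. Let $\langle\cdot\rangle_z$ be the conditional state after the measurement. By Lemma 1(i), the normalized contribution of $Q$ to $\langle O\rangle_z$ is

$$
\sigma_Q+O\big(\langle e_Q\rangle_z^{1/2}+\langle e_Q\rangle_z\big).
$$

It follows that

$$
\mathbb E\,|\langle O\rangle_z-\bar\sigma|\le\delta . \tag{19}
$$

On average, the measurement is a random displacement carrying $2N_c$ quanta. It changes $\langle O\rangle$ and $\langle O^2\rangle^{1/2}$ by at most $C(\sqrt{NN_c}+N_c)/N\le\delta$. Therefore

$$
\langle O^2\rangle^{1/2}\ge\mathbb E|\langle O\rangle_z|-\delta\ge1-2\eta'-\delta,
$$

which proves (a).

*Part (b).* There is a unitary symmetry of $H$ that reverses $O$. For $\alpha=1/2$ it is the translation $y\mapsto y+1$. In the other case it is the glide $(x,y)\mapsto(x+1,-y)$. Choose the groundstate $\Psi$ to be an eigenvector of this symmetry. Then $\langle O\rangle=\langle O^3\rangle=0$.

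Following Ref. [14], put $\Psi'=O\Psi/\|O\Psi\|$. This state is orthogonal to $\Psi$, and its mean excitation energy is

$$
\frac{\langle[O,[H,O]]\rangle}{2\langle O^2\rangle}\le\frac C{N^2}\sum_i\langle Jn_i+Un_i^2\rangle\le\frac{CJ}N ,
$$

where the last step uses (7). The states $\Psi_\pm$ have $\pm\langle O\rangle=\|O\Psi\|\ge1-2\eta'-\delta$. They also have $\sum_Q\langle e_Q\rangle\le\delta N_c$.

Measure all cells of $\Psi_\pm$. The derivation of (19) used only this energy bound, so (19) still holds. It shows that the mean fraction of cells with $\sigma_Q\ne\pm$ is at most $\eta'+\delta$.

For $i\in Q$, the site $i+\mathbf r$ lies within $C/\eta$ cells of $Q$. By Lemma 1, on average over $i$ and over the outcomes,

$$
\psi_i-p_Q\cdot u(i)\qquad\text{and}\qquad\psi_{i+\mathbf r}-p_Q\cdot u(i+\mathbf r)
$$

both have mean square at most $\delta$. The phase of $p_Q$ cancels in $\psi_i^\dagger\psi_{i+\mathbf r}$. The measurement itself changes this correlation by at most $C/M$. So the left side of (6) is at most $n(C\eta'+\delta)$. Taking $\eta'$ small, and then $U$, completes the proof. ∎

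## V. Experimental Consequences

For $\alpha_c<\alpha<\alpha_*$, the weak-coupling column densities are $n(1\pm d/r)$. At $\alpha=1/3$, for example, the relative imbalance is $\sqrt{5/21}\simeq0.49$. In the schemes of Ref. [3], alternate columns hold different internal states. The order can then be detected by counting atoms in those states, with no spatial resolution. Its mean square does not vanish as the sample grows, whereas a density wave with equal weights in the two minima would give no imbalance.

For $\alpha=1/2$ the order lies in the bond currents, whose magnitude approaches $\sqrt2Jn/\hbar$. Such currents can be read out locally [17]. In both cases, (6) fixes the expansion image of each symmetry-broken state down to momentum scales well below $1/\xi$. At that resolution, the images computed from the mean-field wavefunctions $u_\pm$ apply to an arbitrarily large system.

## VI. Summary

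We have proved that the frustrated Bose-Hubbard model has Ising long-range order in its groundstate, at every filling and for all sufficiently weak repulsion. At $\alpha=1/2$, this establishes in the thermodynamic limit the breaking of translation and time reversal inferred in Ref. [2] from small clusters. It also gives a quasi-degenerate pair of the kind used in their method. For $\alpha_c<\alpha<\alpha_*$, it shows that the quantum groundstate has a column imbalance rather than a density wave.

The result has clear limits. We have not estimated $u_0$, and the hard-core regime of Ref. [2] is outside our range. We have not treated $\alpha_*\le\alpha<1/2$. Finally, the Ising order holds at all distances, but the phase coherence (6) is established only over a large finite number of healing lengths. A non-zero condensate fraction of the infinite frustrated system remains unproved.

## References

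1. J. Villain, J. Phys. C **10**, 1717 (1977); S. Teitel and C. Jayaprakash, Phys. Rev. B **27**, 598 (1983).
2. G. Möller and N. R. Cooper, *Condensed Groundstates of Frustrated Bose-Hubbard Models*, arXiv:1009.4420.
3. D. Jaksch and P. Zoller, New J. Phys. **5**, 56 (2003); F. Gerbier and J. Dalibard, New J. Phys. **12**, 033007 (2010).
4. L.-K. Lim, C. Morais Smith and A. Hemmerich, arXiv:0709.3740; T. Đurić and D. K. K. Lee, arXiv:0906.1600; S. Powell, R. Barnett, R. Sensarma and S. Das Sarma, Phys. Rev. Lett. **104**, 255303 (2010).
5. A. Dhar *et al.*, arXiv:1109.5703; M. P. Zaletel *et al.*, arXiv:1308.3237; M. Lanaro, L. Maffi and M. Di Liberto, arXiv:2601.08925.
6. J. Yao and S. Zhang, *Quantum Phases and Collective Excitations in Bose-Hubbard Models with Staggered Magnetic Flux*, arXiv:1402.3366.
7. R. Wei and E. J. Mueller, arXiv:1405.0230; S. Uchino and A. Tokuno, arXiv:1504.06159.
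8. J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988).
9. C. Borgs, R. Kotecký and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996); N. Datta, R. Fernández and J. Fröhlich, J. Stat. Phys. **84**, 455 (1996).
10. OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.
11. C. Yin and A. Lucas, *Robust symmetry breaking in gapless quantum magnets*, arXiv:2603.13212.
12. E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005).
13. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).
14. P. Horsch and W. von der Linden, Z. Phys. B **72**, 181 (1988); T. Koma and H. Tasaki, J. Stat. Phys. **76**, 745 (1994).
15. M. Rosenblum, J. Math. Anal. Appl. **23**, 139 (1968).
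16. Á. Timár, *Boundary-connectivity via graph theory*, Proc. Amer. Math. Soc. **141**, 475 (2013), which reproves a lemma of Kesten.
17. A. Impertro *et al.*, Phys. Rev. Lett. **133**, 063401 (2024).
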